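\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\mb}{\mathbb}
\newcommand{\wh}{\widehat}
\newcommand{\Zp}{\mathbb{Z}_p}

\begin{document}

\title{On sums of many dilates in $\Zp$ and in the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp hierarchy of Cauchy--Davenport inequalities for sums of many dilates. Let $k$ be large and $1\le r\le k-1$. Outside a set of coefficient vectors of projective dimension at most $r-1$, every set $A\subset\Zp$ of density $\alpha$ has a sumset $a_1\cdot A+\dots+a_k\cdot A$ of density at least
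\[
\min\big\{1,\ (r+1)\big((k-r)\alpha\big)^{1/(r+1)}\big\}-\varepsilon,
\]
provided this minimum is not too small. The bound is best possible for every $r$, and the case $r=0$ is the classical inequality. We also find the extremal densities for generic coefficients with arbitrary multiplicities. One consequence is that only finitely many equations in $k$ variables have a solution-free set in the circle of measure above $\frac1{4(k-1)}+\varepsilon$, and this constant is optimal. The proofs combine compression along a valuation with entropy and an inequality of Talagrand.
\end{abstract}
\maketitle

\section{Introduction}

Let $p$ be a prime, let $a_1,\dots,a_k\in\Zp$ be non-zero, and let $A\subset\Zp$ have density $\alpha$. Write $a\cdot A=\{ax:x\in A\}$. By the Cauchy--Davenport theorem, the set
\[
S_a(A)=a_1\cdot A+\dots+a_k\cdot A
\]
has density at least $\min\{1,k\alpha\}-k/p$. Raikov's inequality gives the same bound, without the error term, in the circle $\mb T=\mb R/\mb Z$. Candela and de Roton \cite{CR} described the subsets of $\mb T$ for which Raikov's inequality is nearly an equality. They deduced that a set with no solution to $x+y=mz$, where $m\ge3$, has measure at most $1/3.0001$. Candela, Gonz\'alez-S\'anchez and Grynkiewicz \cite{CGG} lowered this to $1/3.1955$.

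Behind these applications lies a general question: by how much does the Cauchy--Davenport bound improve when the coefficients are unrelated? For $t\in(0,1]$ let
\[
\kappa_p(a,t)=\max\big\{|A|/p\,:\,A\subset\Zp,\ |S_a(A)|<tp\big\}.
\]
Determining this quantity is essentially the problem posed by Fiz Pontiveros in \cite[Question 1]{FP}. Plagne \cite{Pl} and Fiz Pontiveros treated sets that are sparse in terms of the coefficients, and Conlon and Lim \cite{CL2} studied two summands with a large dilation factor. If $\sum_i a_i\neq0$, then by translating $A$ we see that $\kappa_p(a,1)$ is the largest density of a set with no solution to $\sum_i a_ix_i=0$. That problem goes back to Ruzsa \cite{Ru} in the integers and to Schoen \cite{Sc} in $\Zp$; see also \cite{CS}.

There is a natural obstruction to expansion. We say that $a$ has \emph{type} $(h_1,\dots,h_s)$, with \emph{values} $\lambda_1,\dots,\lambda_s$, if the indices can be split into classes of sizes $h_1,\dots,h_s\ge1$ so that $a_i=\pm\lambda_j$ on the $j$-th class. Confining each $\lambda_j\cdot A$ to an interval gives
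\begin{equation}\label{eq:lower}
\kappa_p(a,t)\ \ge\ \prod_{j=1}^s\frac{t}{s\,h_j}-\frac sp
\end{equation}
(see Lemma \ref{lem:lower}). This is a form of Schoen's construction, which for $x+y=mz$ gives the lower bound $1/8$ in \cite{CGG}. For the type $(k-r,1,\dots,1)$, the product in \eqref{eq:lower} equals $t^{r+1}\delta_{k,r}$, where
\[
\delta_{k,r}=\frac1{(r+1)^{r+1}(k-r)}.
\]
The vectors of this type form an $r$-dimensional family, up to scaling. Our main result says that when $k$ is large, no $r$-dimensional family does better.

\begin{theorem}\label{thm:main}
For every $\eta\in(0,1]$ there exists $k_0(\eta)$ with the following property. Let $k\ge k_0(\eta)$, $1\le r\le k-1$, $t\in[\eta,1]$ and $\varepsilon>0$. Then there is a non-zero polynomial $F\in\mb Z[X_1,\dots,X_r]$ such that
\[
\kappa_p(a,t)<t^{r+1}\delta_{k,r}+\varepsilon
\]
for every prime $p$ and every $a\in(\Zp\setminus\{0\})^k$ satisfying
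\begin{equation}\label{eq:generic}
F(a_{i_1}/a_{i_0},\dots,a_{i_r}/a_{i_0})\neq0\quad\text{for some distinct }i_0,\dots,i_r.
\end{equation}
\end{theorem}

Solving $\alpha=t^{r+1}\delta_{k,r}$ for $t$ gives the bound in the abstract. The exceptional coefficients do not depend on $A$, unlike in covering theorems where the coefficients are chosen after the set, such as those in \cite{HLS}. By \eqref{eq:lower}, the theorem locates exactly the densities at which the dimension of the exceptional set drops.

\begin{corollary}\label{cor:count}
Let $k,r,t,\varepsilon$ be as in Theorem \ref{thm:main}, and count vectors $a\in(\Zp\setminus\{0\})^k$ up to scaling. Then $O_{k,t,\varepsilon}(p^{r-1})$ of them satisfy $\kappa_p(a,t)\ge t^{r+1}\delta_{k,r}+\varepsilon$. For large $p$, at least $(p-1)^r$ of them satisfy $\kappa_p(a,t)\ge t^{r+1}\delta_{k,r}-\varepsilon$.
\end{corollary}

The same argument shows that \eqref{eq:lower} is generically sharp for every type.

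\begin{theorem}\label{thm:type}
Let $s\ge2$, let $h_1+\dots+h_s=k\ge k_0(\eta)$, and let $t\in[\eta,1]$ and $\varepsilon>0$. There is a non-zero polynomial $F\in\mb Z[X_2,\dots,X_s]$ such that
\[
\Big|\kappa_p(a,t)-\prod_{j=1}^s\frac t{s\,h_j}\Big|<\varepsilon
\]
whenever $a$ has type $(h_1,\dots,h_s)$ and its values satisfy $F(\lambda_2/\lambda_1,\dots,\lambda_s/\lambda_1)\ne0$ in $\Zp$.
\end{theorem}

In Section \ref{sec:circle} we transfer Theorem \ref{thm:main} to $\mb T$. Let $\mu$ denote the inner Haar measure. For a vector $a$ of non-zero integers, let $d(a)$ be the supremum of $\mu(A)$ over sets $A\subset\mb T$ with no solution to $\sum_i a_ix_i=0$. The case $r=t=1$ identifies the largest accumulation point of these numbers.

\begin{theorem}\label{thm:spectrum}
Let $k\ge k_0(1)$ and $\varepsilon>0$. Up to scaling, only finitely many $a\in(\mb Z\setminus\{0\})^k$ satisfy $d(a)>\frac1{4(k-1)}+\varepsilon$, whereas infinitely many satisfy $d(a)\ge\frac1{4(k-1)}$.
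\end{theorem}

These results have limits. Our value of $k_0$ is very large, and the polynomials $F$ are obtained by compactness. Some lower bound on $k$ is needed, since Theorem \ref{thm:spectrum} fails for $k=3$ (Example \ref{ex:three}). In particular, we do not determine $d(1,1,-m)$. In Section \ref{sec:three} we only show, by a short variant of our compression, that it is at most $1/4$ for $|m|\ge2$.

The proof models multiplication by a generic coefficient as a shift of coordinates, and then compresses. Both ideas appear in the work of Conlon and Lim \cite{CL1,CL2}, and symmetrization was applied to sums of dilates by Krachun and Petrov \cite{KP}. Here a valuation supplies the coordinates, which lets us treat arbitrary algebraic relations among the coefficients. The main step is then an exact extremal inequality for down-sets, Proposition \ref{prop:down}.

\section{Proofs of the main results}\label{sec:proofs}

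We begin with the lower bound.

\begin{lemma}\label{lem:lower}
If $k\ge2$ and $a$ has type $(h_1,\dots,h_s)$, then \eqref{eq:lower} holds.
\end{lemma}

\begin{proof}
Let $I_j\subset\Zp$ be an interval with $\lfloor tp/(sh_j)\rfloor$ elements. For $b\in\Zp^s$ let $A_b=\{x:\lambda_jx\in I_j+b_j\text{ for all }j\}$. The set $S_a(A_b)$ has at most $\sum_jh_j(|I_j|-1)+1<tp$ elements. The average of $|A_b|/p$ over $b$ is $\prod_j(|I_j|/p)$, which is at least the right side of \eqref{eq:lower}.
\end{proof}

We prove the upper bounds first for down-sets in a cube (Subsections \ref{sub:entropy} and \ref{sub:down}). We then pass to open subsets of a connected group (Subsection \ref{sub:open}), and finally to $\Zp$ (Subsection \ref{sub:Zp}).

\subsection{On the coordinates of a down-set}\label{sub:entropy}

Let $\Gamma$ be a countable torsion-free abelian group, and give $[0,1)^\Gamma$ the product Lebesgue measure $|\cdot|$. By a \emph{down-set} we mean a non-empty open set $D\subset[0,1)^\Gamma$ that depends on finitely many coordinates and is closed under decreasing coordinates.

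Let $H$ denote differential entropy. It is subadditive, and it is non-positive for variables in $[0,1)$. Hence, if $X$ is uniformly distributed on $D$, then
\begin{equation}\label{eq:subadd}
\log|D|\le\sum_{\gamma\in W}H(X_\gamma)\qquad\text{for every finite }W\subset\Gamma.
\end{equation}

\begin{lemma}\label{lem:entropy}
Let $Z$ be a random variable in $[0,1)$ with a bounded density.
\begin{enumerate}
\item[(i)] If $\mb EZ\le a$, then $H(Z)\le1+\log a$.
\item[(ii)] If $\mb EZ\le a$ and $\mb P(Z\le b)\ge\frac1{12}$, then $H(Z)\le2+\log a-\frac1{12}\log\frac ab$.
\item[(iii)] If $Z\le w$ and $\mb P(Z>u)\le\frac{w-u}{6w}$, where $0<u\le w$, then $H(Z)\le\log\frac{u+w}2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Gibbs' inequality $H(Z)\le\log\int_Ie^{\varphi}-\mb E\varphi(Z)$, valid when $Z$ takes values in $I$. For (i), take $\varphi(z)=-z/a$. If $b>a$, then (ii) follows from (i). Otherwise take $\varphi(z)=-z/a+1_{z\le b}\log(a/b)$, for which $\int_0^1e^\varphi\le2a$.

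For (iii), take $I=[0,w]$ and $\varphi(z)=-1_{z>u}\log4$. Since $\frac{\log4}6<\frac14$, we get
\[
H(Z)\le\log\Big(u+\frac{w-u}4\Big)+\frac{w-u}{4w}\le\log\Big(u+\frac{w-u}2\Big).
\]
The last step holds because $\log y-\log x\ge(y-x)/w$ for $0<x\le y\le w$.
\end{proof}

We use the case $q=2$ of Talagrand's inequality on control by several points \cite[Theorem 3.1.1]{Ta}.

\begin{theorem}[Talagrand]\label{thm:Tal}
Let $N$ be finite and let $B,B'\subset[0,1)^N$ be measurable. Let $f(B,B',x)$ be the minimum, over $y\in B$ and $y'\in B'$, of the number of $\gamma\in N$ with $x_\gamma\notin\{y_\gamma,y'_\gamma\}$. Then $\int2^{f(B,B',x)}\,dx\le|B|^{-1}|B'|^{-1}$.
\end{theorem}

The next lemma says that a sum of down-sets can only be obstructed at a coordinate where the sets are, on average, very narrow. The threshold is doubly logarithmic in the measure.

\begin{lemma}\label{lem:cover}
Let $L\ge1$, let $D_1,\dots,D_q$ be down-sets of measure at least $e^{-L}$, and let $X^i$ be uniform on $D_i$. Let $e_1,\dots,e_q\in\Gamma$ and $W\subset\Gamma$, and suppose that
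\[
\sum_i\mb EX^i_{\gamma+e_i}\ge10+2\log L\qquad\text{for all }\gamma\in W.
\]
Then there exist $x^i\in D_i$ such that $\sum_ix^i_{\gamma+e_i}\ge1$ for all $\gamma\in W$.
\end{lemma}

\begin{proof}
We may assume that $W\ne\emptyset$, so $q\geq10$. Shifting the coordinates of each $D_i$, we may also assume that every $e_i$ is $0$. Let $N$ be a finite set of coordinates on which all the $D_i$ depend. Outside $N$ we set every coordinate equal to $1/2$.

Write $1-x$ for the point with coordinates $1-x_\gamma$. By Theorem \ref{thm:Tal} and Jensen's inequality, the mean of $f(D_1,D_2,x)+f(D_3,D_4,1-x)$ is at most $4L/\log2<6L$. So there are $x\in(0,1)^N$, points $x^i\in D_i$ for $i\le4$, and a set $R\subset N$ with $|R|<6L$, such that
\[
x^1_\gamma+x^2_\gamma+x^3_\gamma+x^4_\gamma\ge x_\gamma+(1-x_\gamma)=1\qquad\text{for all }\gamma\in N\setminus R.
\]

Now choose $X^5,\dots,X^q$ independently. For $\gamma\in R\cap W$, the sum $Z=\sum_{i\ge5}X^i_\gamma$ has mean at least $6+2\log L$. Since $e^{-z}\le1-z/2$ on $[0,1]$, we have
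\[
\mb P(Z<1)\le e\,\mb Ee^{-Z}\le e^{1-\mb EZ/2}\le e^{-2}/L.
\]
As $6e^{-2}<1$, with positive probability none of these events occurs.
\end{proof}

\subsection{Proof of the main result for down-sets}\label{sub:down}

Fix $e_1,\dots,e_k\in\Gamma$. For $\mathbf x=(x^1,\dots,x^k)$ in $([0,1)^\Gamma)^k$, let $\sigma_\gamma(\mathbf x)=\sum_ix^i_{\gamma+e_i}$.

\begin{defn}
A down-set $D$ is \emph{$t$-thin} if the following holds for all $\mathbf x\in D^k$ and $\gamma\in\Gamma$: if $\sigma_{\gamma'}(\mathbf x)\ge1$ for every $\gamma'\ne\gamma$, then $\sigma_\gamma(\mathbf x)<1$ and $\sigma_\gamma(\mathbf x)\le t$.
\end{defn}

Let $E=\{e_1,\dots,e_k\}$ and $s=|E|$. For $e\in E$, let $h_e$ be the number of indices $i$ with $e_i=e$.

\begin{proposition}\label{prop:down}
Let $k$ be sufficiently large in terms of $\eta$, and let $t\in[\eta,1]$. Suppose that $E$ has affine dimension at least $r\ge1$ in $\Gamma\otimes\mb Q$. Then every $t$-thin down-set $D$ satisfies $|D|\le t^{r+1}\delta_{k,r}$. If $s=r+1$, then moreover $|D|\le\prod_{e\in E}\frac t{sh_e}$.
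\end{proposition}

\begin{proof}
Let $\alpha=|D|$ and $\beta=\prod_{e\in E}\frac t{sh_e}$. We have $s\ge r+1$ and $\prod_eh_e\ge k-s+1$, and $s^s(k-s+1)$ increases with $s\le k$. Hence $\beta\le t^{r+1}\delta_{k,r}$. It therefore suffices to assume that $\alpha>\beta$, and to deduce that
\begin{equation}\label{eq:goal}
s>1.1(r+1)\qquad\text{and}\qquad\alpha\le t^{r+1}\delta_{k,r}.
\end{equation}

By the AM--GM inequality, $\alpha>(t/k)^s\ge k^{-2s}$. Put
\[
L=2s\log k+2,\qquad \ell=\log\log k,\qquad M=\max\{\ell^2,s^{1/100}\}.
\]
Then $\alpha/6\ge e^{-L}$, and $M\ge10+2\log L$ for large $k$. Let $X$ be uniform on $D$.

\medskip
\emph{Step 1: a narrow coordinate.} No $\mathbf x\in D^k$ has $\sigma_\gamma(\mathbf x)\ge1$ for all $\gamma$. So Lemma \ref{lem:cover} gives $\gamma$ with $\sum_i\mb EX_{\gamma+e_i}<M$. Shifting the coordinates of $D$, we may assume that $\gamma=0$, so that
\begin{equation}\label{eq:first}
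\sum_{e\in E}h_e\,\mb EX_e<M.
\end{equation}

\medskip
\emph{Step 2: a second narrow coordinate.} For $e\in E$ and $x\in D$, the fibre of $D$ through $x$ in direction $e$ is an interval $[0,T_e(x))$. Let
\[
w_e=\sup_D T_e,\qquad u_e=\sup\{u:\mb P(T_e(X)>u)\ge1/6\}.
\]
Then $0<u_e\le w_e$ and $\mb P(T_e(X)>u_e)\le1/6$. Given the other coordinates, $X_e$ is uniform on $[0,T_e(X))$, so $\mb P(X_e>u_e)\le\frac16(1-u_e/w_e)$. Lemma \ref{lem:entropy}(iii) and \eqref{eq:subadd} now give
\begin{equation}\label{eq:box}
\alpha\le\prod_{e\in E}\frac{u_e+w_e}2.
\end{equation}

List the indices $i$ so that those with the same $e_i$ are consecutive, starting with the classes of size $1$. Assign them alternately to two sets $J_1,J_2$. Each of these sets meets at least $\lfloor s/2\rfloor$ classes, and contains at least $h_e/3$ indices from every class with $h_e\ge2$.

For $\theta\in(0,1)$, the set $B_e=\{x\in D:T_e(x)>\theta u_e\}$ is a down-set of measure at least $\alpha/6$. Let $Y^e$ be uniform on $B_e$. We claim that there exist $\theta$, a set $J\in\{J_1,J_2\}$ and $m\in\Gamma\setminus\{0\}$ such that
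\begin{equation}\label{eq:second}
\sum_{i\in J}\nu_{e_i}<M,\qquad\text{where }\nu_e=\mb EY^e_{m+e}.
\end{equation}

Suppose not, and fix $\theta$ and $J$. Lemma \ref{lem:cover} gives points $x^i\in B_{e_i}$, $i\in J$, with $\sum_{i\in J}x^i_{\gamma+e_i}\ge1$ for all $\gamma\ne0$. Change the coordinate $e_i$ of $x^i$ to $\theta u_{e_i}$. This keeps $x^i$ in $D$ and does not affect those sums. For $i\notin J$, choose any $x^i\in D$ with $x^i_{e_i}\ge\theta w_{e_i}$. Since $D$ is $t$-thin, letting $\theta\to1$ yields
\[
\sum_{i\in J}u_{e_i}+\sum_{i\notin J}w_{e_i}\le t.
\]
Averaging over the two choices of $J$ gives $\sum_eh_e(u_e+w_e)/2\le t$. By \eqref{eq:box} and the AM--GM inequality we get $\alpha\le\beta$, a contradiction. This proves the claim.

By Markov's inequality in $B_e$, we have
\begin{equation}\label{eq:markov}
\mb P(X_{m+e}\le2\nu_e)\ge\tfrac1{12}\qquad\text{for every }e\in E.
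\end{equation}

\medskip
\emph{Step 3: two narrow coordinates cost too much entropy.} There are two cases.

\smallskip
\emph{Case 1: $s\le\ell^{200}$.} Here $M=\ell^2$. Set $h_\gamma=1$ for $\gamma\notin E$. By \eqref{eq:first}, we then have $\mb EX_\gamma\le M/h_\gamma$ for every $\gamma\in\Gamma$.

Start from an element of $E$ with multiplicity at least $k/s$, and add $m$ repeatedly. As $\Gamma$ is torsion-free, we leave $E$ within $s$ steps. So some $e\in E$ satisfies
\[
h_e/h_{e+m}\ge(k/s)^{1/s}\ge2.
\]
In particular $h_e\ge2$, and \eqref{eq:second} gives $\nu_e\le3M/h_e$. By \eqref{eq:markov}, Lemma \ref{lem:entropy}(ii) applies to $X_{e+m}$ with $a=M/h_{e+m}$ and $b=6M/h_e$. Using Lemma \ref{lem:entropy}(i) for the other coordinates in $E$, we obtain from \eqref{eq:subadd} that
\[
\log\alpha\le(s+1)(2+\log M)-\sum_{\gamma\in E}\log h_\gamma-\frac{\log(k/s)}{12s}+1.
\]
On the other hand, $\log\alpha>\log\beta\ge-s\log(s/\eta)-\sum_{\gamma\in E}\log h_\gamma$. Together these bound $\log k$ by a fixed power of $\log\log k$, which is false for large $k$. So this case does not occur.

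\smallskip
\emph{Case 2: $s>\ell^{200}$.} Here $M=s^{1/100}$, and $s$ is large in terms of $\eta$. By Lemma \ref{lem:entropy}(i), \eqref{eq:first} and the AM--GM inequality,
\begin{equation}\label{eq:onE}
\sum_{e\in E}H(X_e)\le s-0.99\,s\log s-\sum_{e\in E}\log h_e.
\end{equation}

Suppose that $s\le1.1(r+1)$, so that $s-r\le s/11+1$. The image of $E$ modulo the line $\mb Qm$ has affine dimension at least $r-1$. Hence $E$ meets at least $r$ lines parallel to $m$, and each of them contains some $e\in E$ with $e+m\notin E$. So among the classes met by $J$, at least $\lfloor s/2\rfloor-(s-r)\ge2s/5$ have $e+m\notin E$. By \eqref{eq:second}, at least $3s/10$ of these have $\nu_e\le10M/s$. For each such $e$, Lemma \ref{lem:entropy}(ii) with $a=1$ and $b=20M/s$ gives
\[
H(X_{e+m})\le2-\tfrac1{12}\log\tfrac s{20M}\le-\tfrac1{13}\log s.
\]
These coordinates are distinct and lie outside $E$. Adding them to \eqref{eq:onE} gives
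\[
\log\alpha\le s-\big(0.99+\tfrac3{130}\big)s\log s-\sum_{e\in E}\log h_e.
\]
Since $0.99+\frac3{130}>1.01$, this is less than $\log\beta$, a contradiction.

Therefore $s>1.1(r+1)$. Using \eqref{eq:onE}, the inequality $0.98>1/1.1$ and the bound $k-r\le s(k-s+1)$, we conclude that
\[
\alpha\le\frac{s^{-0.98s}}{k-s+1}\le\frac{(\eta/s)^{r+1}}{s(k-s+1)}\le t^{r+1}\delta_{k,r}.
\]
This proves \eqref{eq:goal}.
\end{proof}

\subsection{From down-sets to open sets}\label{sub:open}

Let $K$ be a countable field of characteristic $0$. Let $G$ be the dual of its discrete additive group, with Haar probability measure $\mu$. We write $\xi(x)$ for the value of the character $\xi\in K$ at $x\in G$. Each non-zero $a\in K$ acts on $G$ by a measure-preserving automorphism, given by $\xi(ax)=(a\xi)(x)$.

We call $A\subset G$ a \emph{cylinder} if it is invariant under the annihilator $V^\perp$ of some finite-dimensional $\mb Q$-subspace $V\subset K$.

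We use Kneser's inequality \cite{Kn}: non-empty open subsets $U_1,\dots,U_k$ of a compact connected abelian group satisfy $\mu(\sum_iU_i)\ge\min\{1,\sum_i\mu(U_i)\}$. Applying it to $k-1$ of the sets and using the pigeonhole principle, we see that the sum is the whole group when $\sum_i\mu(U_i)>1$.

\begin{proposition}\label{prop:compress}
Let $v:K\setminus\{0\}\to\Gamma$ be a valuation onto an ordered abelian group, trivial on $\mb Q\setminus\{0\}$. Let $a_1,\dots,a_k\in K$ be non-zero, and put $e_i=v(a_i)$. Suppose that $A\subset G$ is a non-empty open cylinder with $S_a(A)\ne G$ and $\mu(S_a(A))\le t$. Then there is a $t$-thin down-set $D\subset[0,1)^\Gamma$ with $|D|=\mu(A)$.
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma$, let $K_\gamma=\{\xi:v(\xi)>\gamma\}\cup\{0\}$ and $G_\gamma=K_\gamma^\perp$. The dual of $G_\gamma$ is the $\mb Q$-vector space $K/K_\gamma$, so $G_\gamma$ is connected. We also have $a\cdot G_\gamma=G_{\gamma-v(a)}$.

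For an open set $U\subset G$ and $u\in[0,1)$, let $C_{\gamma,u}U$ be the set of $y\in G$ such that $U$ has density greater than $u$ in the coset $y+G_\gamma$. This set is open, and it decreases with $u$. It is invariant under $G_\gamma$ and under every subgroup preserving $U$. Moreover,
\begin{equation}\label{eq:layer}
\int_0^1\mu(C_{\gamma,u}U)\,du=\mu(U),\qquad a\cdot C_{\gamma,u}U=C_{\gamma-v(a),u}(a\cdot U).
\end{equation}

Suppose that $U$ is invariant under $V^\perp$, with $V$ finite-dimensional. Elements of distinct valuations are linearly independent over $\mb Q$, so $\Lambda=v(V\setminus\{0\})$ is finite. Take a finite set $N=\{\gamma_1<\dots<\gamma_n\}$ containing $\Lambda$, and for $x\in[0,1)^\Gamma$ define
\[
U[x]=C_{\gamma_n,x_{\gamma_n}}\cdots C_{\gamma_1,x_{\gamma_1}}U.
\]
After $j$ steps the set is invariant under $V^\perp+G_{\gamma_j}=(V\cap K_{\gamma_j})^\perp$. This has two consequences. First, a step with $\gamma_j\notin\Lambda$ changes nothing, because the set is already $G_{\gamma_j}$-invariant. So $U[x]$ does not depend on the choice of $N$. Secondly, $U[x]$ is $G$-invariant, so it is empty or equal to $G$.

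Let $D=\{x:A[x]=G\}$. By Fatou's lemma, at each step the densities are lower semicontinuous jointly in the point of $G$ and the earlier parameters. Hence $D$ is open. It is closed under decreasing coordinates, and $|D|=\mu(A)$ by the first identity in \eqref{eq:layer}.

Now let $\mathbf x\in D^k$, and suppose that $\sigma_{\gamma'}(\mathbf x)\ge1$ for all $\gamma'\ne\gamma$. Put $y^i_{\gamma'}=x^i_{\gamma'+e_i}$. The second identity in \eqref{eq:layer} gives $(a_i\cdot A)[y^i]=G$ for each $i$. Compute these $k$ sets with a common $N$ containing $\gamma$, say $\gamma=\gamma_l$. Let $S_j$ be the sum of the $k$ sets obtained after $j$ steps. Thus $S_0=S_a(A)$ and $S_n=G$.

Let $z\in S_j$. Apply Kneser's inequality in $G_{\gamma_j}$ to the fibres through the $k$ summands of $z$. It shows that $S_{j-1}$ has density at least $\min\{1,\sigma_{\gamma_j}(\mathbf x)\}$ in $z+G_{\gamma_j}$, and that it contains this coset if $\sigma_{\gamma_j}(\mathbf x)\ge1$. Hence $S_j\subset S_{j-1}$ for $j\ne l$, so $S_l=G$ and $S_{l-1}\subset S_a(A)$. Since $S_a(A)\neq G$, the step $j=l$ gives $\sigma_\gamma(\mathbf x)<1$ and $\sigma_\gamma(\mathbf x)\le\mu(S_a(A))\le t$.
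\end{proof}

\subsection{From open sets to subsets of $\Zp$}\label{sub:Zp}

We now pass to a limit of Fourier coefficients, in the spirit of \cite{CS,Sz}. Let $p_n\to\infty$ be primes, and fix a non-principal ultrafilter on $\mb N$. All limits in $n$ are taken along it. The ultraproduct $\mb F$ of the fields $\mb Z_{p_n}$ has characteristic $0$.

\begin{proposition}\label{prop:limit}
Let $k\ge3$ and $0<\alpha'<\alpha$. Let $a^{(n)}\in(\mb Z_{p_n}\setminus\{0\})^k$ satisfy $\kappa_{p_n}(a^{(n)},t)\ge\alpha$, and let $a\in\mb F^k$ be the class of $(a^{(n)})$. Then there are a countable subfield $K\subset\mb F$ containing the $a_i$, and an open cylinder $A$ in the dual group $G$ of $K$, such that
\[
\mu(A)>\alpha',\qquad S_a(A)\ne G,\qquad\mu(S_a(A))\le t.
\]
\end{proposition}

\begin{proof}
Choose $A_n\subset\mb Z_{p_n}$ of density at least $\alpha$ such that the complement of $S_{a^{(n)}}(A_n)$ has density greater than $1-t$. Let $\nu_n$ be the uniform probability measure on this complement. For $\xi=(\xi_n)\in\mb F$, put
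\[
c(\xi)=\lim\wh{1_{A_n}}(\xi_n),\qquad c'(\xi)=\lim\wh{\nu_n}(\xi_n),
\]
normalized so that $c(0)\ge\alpha$ and $c'(0)=1$. By Parseval's identity, $\sum_\xi|c(\xi)|^2\le1$. Let $K$ be the countable field generated by the $a_i$ and the support of $c$.

On $K$, the functions $c$, $1_{\{0\}}-c$, $c'$ and $1_{\{0\}}-(1-t)c'$ are positive definite, being limits of such functions. By Bochner's theorem, $c=\wh f$ for some $f:G\to[0,1]$, and $c'=\wh\nu$ for a probability measure $\nu$ with $(1-t)\nu\le\mu$. So the support $C$ of $\nu$ is non-empty, and $\mu(C)\ge1-t$.

Let $f_i(y)=f(a_i^{-1}y)$ and $g=f_1*\dots*f_k$. We claim that
\begin{equation}\label{eq:count}
\int g\,d\nu=\sum_{\xi\in K}\overline{c'(\xi)}\prod_ic(a_i\xi)=\lim\sum_{\xi\in\mb Z_{p_n}}\overline{\wh{\nu_n}(\xi)}\prod_i\wh{1_{A_n}}(a^{(n)}_i\xi)=0.
\end{equation}
Only the middle equality needs proof. Fix $\theta>0$. At most $\theta^{-2}$ frequencies $\xi\in\mb Z_{p_n}$ satisfy $|\wh{1_{A_n}}(a_1^{(n)}\xi)|\ge\theta$. They define finitely many elements of $\mb F$, and the corresponding terms converge. Those elements that lie outside $K$ contribute $0$ in the limit. On either side, the remaining terms contribute at most $\theta$, by the Cauchy--Schwarz inequality applied to the factors $i=2,3$. This proves \eqref{eq:count}.

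As $g$ is continuous and non-negative, it vanishes on $C$. Let $B=\{f>0\}$ and $B_i=a_i\cdot B$. Then $\mu(B)\ge\alpha$. For each $y\in C$, the set $B_1\times\dots\times B_k$ is null in the coset $\{y_1+\dots+y_k=y\}$ of $G^k$.

Let $z_1,\dots,z_k$ be independent and uniform on a neighbourhood $U$ of $0$, and put $z_{k+1}=z_1$. Define
\[
A'=\big\{x\in G:\ \mb P(a_ix+z_i-z_{i+1}\in B_i)>1-\tfrac1k\text{ for every }i\big\}.
\]
These probabilities are continuous in $x$, and they tend to $1_B$ in $L^1$ as $U$ shrinks. So $A'$ is open, and $\mu(A')>\alpha'$ for small $U$.

Suppose that $y=\sum_ia_ix_i$ with $x_i\in A'$. The random point $(a_ix_i+z_i-z_{i+1})_i$ has an absolutely continuous law on the above coset, and it lies in $\prod_iB_i$ with positive probability. Hence $y\notin C$, and so $S_a(A')\cap C=\emptyset$. Finally, $A'$ is a union of open cylinders, and we let $A$ be a finite subunion of measure greater than $\alpha'$.
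\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k_0(\eta)\geq3$ be given by Proposition \ref{prop:down}. Enumerate the non-zero polynomials in $\mb Z[X_1,\dots,X_r]$, and let $F_n$ be the product of the first $n$. Suppose that no $F_n$ has the required property. Then there are primes $p_n$ and vectors $a^{(n)}$ that satisfy \eqref{eq:generic} for $F_n$ and have $\kappa_{p_n}(a^{(n)},t)\ge t^{r+1}\delta_{k,r}+\varepsilon$. The enumeration includes the constants, so $p_n\to\infty$. Passing to a subsequence, we may assume that $i_0,\dots,i_r$ do not depend on $n$. The elements $\tau_j=a_{i_j}/a_{i_0}$ of $\mb F$, $1\le j\le r$, are then algebraically independent over $\mb Q$.

Proposition \ref{prop:limit} gives a field $K$ and an open cylinder $A$ with $\mu(A)>t^{r+1}\delta_{k,r}$. Assign to each non-zero polynomial in $\tau_1,\dots,\tau_r$ its lexicographically least exponent. This defines a valuation on $\mb Q(\tau_1,\dots,\tau_r)$ that is trivial on $\mb Q\setminus\{0\}$. By Chevalley's extension theorem \cite[Section 3.1]{EP}, it extends to a valuation $v$ of $K$. The values $v(\tau_j)$ are linearly independent, so the set $\{v(a_1),\dots,v(a_k)\}$ has affine dimension at least $r$. Proposition \ref{prop:compress} now yields a $t$-thin down-set of measure $\mu(A)$, contradicting Proposition \ref{prop:down}.
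\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
For the upper bound, repeat the last proof with $r=s-1$ and the ratios $\lambda_j/\lambda_1$ in place of the $\tau_j$. Since $v(-1)=0$, the $v(a_i)$ take exactly $s$ values, with multiplicities $h_1,\dots,h_s$. So the second part of Proposition \ref{prop:down} applies. The lower bound follows from \eqref{eq:lower}, once we multiply $F$ by all primes up to $s/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Normalize $a_1=1$. We may ignore the finitely many primes modulo which $F$ is zero. If $\kappa_p(a,t)\ge t^{r+1}\delta_{k,r}+\varepsilon$, then $F$ vanishes on every $r$-tuple of distinct coordinates of $(a_2,\dots,a_k)$. These equations define an algebraic set of dimension at most $r-1$, since on a component of larger dimension some $r$ coordinates would be algebraically independent. Its degree is bounded independently of $p$, so it has $O(p^{r-1})$ points over $\Zp$ (see \cite[Lemma 1]{LW}). For the second claim, apply \eqref{eq:lower} to the vectors with $a_1=\dots=a_{k-r}=1$.
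\end{proof}

\begin{remark}
The restriction $t\ge\eta$ cannot be dropped. For $a=(1,\dots,1,\lambda)$ with $\lambda$ generic, confine $x$, $\lambda x$ and $\lambda^2x$ to intervals of density $u$. This gives a set of density about $u^3$ whose sumset has density at most about $(ku)^2$. For fixed $k$ and small $u$, this is below the bound for $r=1$.
\end{remark}

\section{Application to solution-free sets in $\mb T$}\label{sec:circle}

Theorem \ref{thm:main} gives the following refinement of Raikov's inequality.

\begin{theorem}\label{thm:circle}
Let $k,r,t,\varepsilon,F$ be as in Theorem \ref{thm:main}, and let $a\in(\mb Z\setminus\{0\})^k$ satisfy \eqref{eq:generic} in $\mb Q$. If $A\subset\mb T$ has $\mu(A)>t^{r+1}\delta_{k,r}+\varepsilon$, then $\mu(S_a(A))\ge t$. If $t=1$, then $S_a(A)=\mb T$.
\end{theorem}

\begin{proof}
We may assume that $A$ is closed. Then $S_a(A)$ is closed, so the second claim follows from the first. Suppose that $\mu(S_a(A))<t$. By compactness, $A$ lies in a finite union $U$ of open intervals with $\mu(S_a(U))<t$. The set $S_a(U)$ is also a finite union of intervals. For large $p$, the set $U\cap\frac1p\Zp$ therefore shows that $\kappa_p(a,t)>t^{r+1}\delta_{k,r}+\varepsilon$. But \eqref{eq:generic} holds modulo every large prime, contradicting Theorem \ref{thm:main}.
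\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
Apply Theorem \ref{thm:circle} with $r=t=1$. If $d(a)>\frac1{4(k-1)}+\varepsilon$, then each ratio $a_i/a_1$ with $i\ge2$ is a root of one fixed non-zero polynomial. This leaves finitely many $a$ up to scaling.

Conversely, let $a=(1,\dots,1,m)$ with $m\ge1$. Let $I,I'$ be open intervals of lengths $\frac1{2(k-1)}$ and $\frac12$. By averaging over translates of $I'$, we may assume that $A=\{x\in I:mx\in I'\}$ has measure at least $\frac1{4(k-1)}$. The set $S_a(A)$ lies in an open interval of length $1$, so it misses a point. As $\sum_ia_i\ne0$, some translate of $A$ is solution-free.
\end{proof}

\begin{remark}
At the other end of the hierarchy, take Theorem \ref{thm:type} with $s=k$ and $t=1$. It shows that for all but $O_{k,\varepsilon}(p^{k-2})$ equations in $k\ge k_0(1)$ variables over $\Zp$, counted up to scaling, the largest solution-free set has density within $\varepsilon$ of $k^{-k}$.
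\end{remark}

\section{Application to $m$-sum-free sets in $\mb T$}\label{sec:three}

With three variables, Lemma \ref{lem:cover} gives nothing. One can still compress along the fibres of multiplication by $m$, and this improves the bounds in \cite{CR,CGG}.

\begin{proposition}
For every integer $m$ with $|m|\ge2$, we have $d(1,1,-m)\le1/4$.
\end{proposition}

\begin{proof}
Suppose that $A$ has no solution to $x+y=mz$ and that $\mu(A)>1/4$. Passing to a closed subset, and then to a small neighbourhood of it, we may assume that $A$ is open. Let $q=|m|$. For an open set $X$ and $1\le i\le q$, let $X_i$ be the open set of points with at least $i$ preimages in $X$ under $x\mapsto mx$. Then $X_i\subset m\cdot X$, and the average of the $\mu(X_i)$ is $\mu(X)$.

We show by induction that for every $n\ge0$ there are non-empty open sets $X,Y\subset m^n\cdot A$ with
\[
\mu(X)+\mu(Y)>\tfrac12,\qquad(X+Y)\cap(m^{n+1}\cdot A)=\emptyset.
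\]
This is a contradiction, because $m^n\cdot A=\mb T$ for large $n$. For $n=0$, take $X=Y=A$.

Given $X$ and $Y$, Raikov's inequality implies that $\mu(m^{n+1}\cdot A)<1/2$. Choose $i$ with $\mu(X_i)+\mu(Y_{q+1-i})>1/2$. Both sets lie in $m^{n+1}\cdot A$, so both are non-empty. Suppose that $u+v=mw$ with $u\in X_i$, $v\in Y_{q+1-i}$ and $w\in m^{n+1}\cdot A$. Of the $q$ solutions $x$ to $mx=u$, at least $i$ lie in $X$, and at least $q+1-i$ satisfy $w-x\in Y$. Hence $w\in X+Y$, which is impossible. So $X_i$ and $Y_{q+1-i}$ satisfy the claim for $n+1$.
\end{proof}

Finally, we check that our main results need a lower bound on $k$. For $k=3$ the threshold in Theorem \ref{thm:spectrum} would be $1/8$.

\begin{example}\label{ex:three}
Let $\theta_j(x)=2\|m^jx-\frac12\|$, where $\|\cdot\|$ is the distance to the nearest integer. If $x+y=mz$, then $\theta_j(x)+\theta_j(y)+\theta_{j+1}(z)\ge1$ for every $j\geq0$. Since $2\cdot\frac{35}{96}+\frac{29}{48}=1+\frac13$, the set
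\[
A=\big\{x:\ \theta_0(x)+\tfrac13\theta_1(x)<\tfrac{35}{96},\quad\theta_1(x)+\tfrac13\theta_2(x)<\tfrac{29}{48}\big\}
\]
contains no solution. As $m\to\infty$, the triple $(\theta_0,\theta_1,\theta_2)$ becomes equidistributed in $[0,1]^3$. Hence $\mu(A)\to\frac{49}{384}-\frac1{648}>\frac18$.
\end{example}

\end{document}
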